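\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}

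\begin{document}

\title[The Lefschetz version of Quillen's Conjecture]
{Eliminating components in the Lefschetz version of Quillen's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational-homology version of Quillen's conjecture has recently been proved.
We study the stronger assertion that $O_p(G)=1$ forces the reduced Lefschetz character of the Quillen poset to be nonzero.
We prove a Lefschetz form of the elimination theorem of Piterman and Smith.
From it we obtain the stronger assertion for every group with $O_{p'}(G)=1$ when $p\geq5$,
and also when $p=3$ if one family of components is excluded.
The assertion is false in general: we give an explicit counterexample for $p=2$.
The still stronger Euler-characteristic version is false for every prime,
both among solvable groups and among groups with $O_{p'}(G)=1$.
\end{abstract}

\maketitle
\tableofcontents

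\section{Introduction}

This paper takes its starting point from the elimination theorem of Piterman and Smith \cite[Thm~1.6]{PS20}.
We first summarize the outcome.

Let $G$ be a finite group, $p$ a prime, and $\A_p(G)$ the poset of nontrivial elementary abelian $p$-subgroups of $G$.
Up to sign, the reduced Lefschetz character of this poset is the generalized Steinberg character
\[ \St_G(g):=-\tilde\chi\bigl(\A_p(G)^g\bigr)
 =-\sum_i(-1)^i\operatorname{tr}\bigl(g,\tilde H_i(\A_p(G),\QQ)\bigr). \]
Quillen \cite{Qui78} conjectured that $\A_p(G)$ is not contractible when $O_p(G)=1$.
There are three successively stronger versions of his conjecture:

\medskip
\begin{tabular}{ll}
(H-QC) & If $O_p(G)=1$, then $\tilde H_*(\A_p(G),\QQ)\neq0$.\\
(L-QC) & If $O_p(G)=1$, then $\St_G\neq0$.\\
(E-QC) & If $O_p(G)=1$, then $\tilde\chi(\A_p(G))\neq0$.
\end{tabular}
\medskip

\noindent
The results of \cite{PS20} concern (H-QC), and the recent preprint \cite{OAI26} proves that version for all groups and primes.
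We obtain the next version under Segev's hypothesis $O_{p'}(G)=1$.
As usual, $L_n^+=L_n$ and $L_n^-=U_n$.

\begin{theorem}\label{thm:odd}
Let $p$ be odd and $O_p(G)=O_{p'}(G)=1$.
If $p=3$, assume that $G$ has no component $L_3^\eps(8^j)$ with $\eps=(-1)^j$.
Then $\St_G\neq0$.
\end{theorem}

We also show that (H-QC) is the only one of the three versions that holds without restriction.

\begin{theorem}\label{thm:false}
\begin{enumerate}
\item (L-QC) is false for $p=2$. There is a group
\[ G=\bigl(\PGL_2(81)\times\AGL_1(169)^3\bigr)\rtimes C_2^3 \]
with $O_2(G)=1$ and $\tilde\chi(\A_2(G)^g)=0$ for all $g\in G$.
\item (E-QC) is false for every prime $p$. It fails for a group with an abelian normal $p$-complement,
and it fails for a group with $O_{p'}(G)=1$.
\end{enumerate}
\end{theorem}

\noindent
In particular, the conclusion of Theorem~\ref{thm:odd} cannot be sharpened to $\St_G(1)\neq0$.

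\bigskip

We now place these statements against earlier work.
Quillen proved (H-QC) for solvable groups.
Hawkes and Isaacs \cite{HI88} proved (E-QC) for $p$-solvable groups with abelian Sylow $p$-subgroups.
Aschbacher and Kleidman \cite{AK90} treated almost simple groups by a fixed-point method of Robinson \cite{Rob88},
and their argument yields (L-QC).
Piterman \cite{Pit24} conjectures (E-QC) for almost simple groups; our examples do not affect that conjecture.

For general groups, Aschbacher and Smith \cite{AS93} combined two methods, both later extended in \cite{PS25}.
Components with the Quillen dimension property are eliminated by propagating a cycle, and Robinson's method deals with the rest.
The second method gives a nonzero Lefschetz number, provided that \emph{all} components have suitable subgroups for one common auxiliary prime.
The first gives only nonzero homology.
D\'iaz Ramos \cite{DR23} completed (H-QC) for odd $p$ along these lines.
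The case $p=2$ was reduced to classical components in \cite{Pit26} and finished in \cite{OAI26}, again by propagating cycles.
Our proofs use none of these propagation results.
A minimal counterexample to (H-QC) has $O_{p'}(G)=1$ by \cite[Thm~1]{Pit21},
so Theorem~\ref{thm:odd} also gives a new proof of (H-QC) for $p\geq5$.

\bigskip

Like Segev \cite{Seg96} and Piterman--Smith, we work with the kernel $H$ of the action of $G$ on a set of components.
They pass between $H$ and $G$ by a Mayer--Vietoris sequence.
Instead, we sum $\St_G$ against a class function whose values are $p$-th roots of unity.
By a theorem of Webb, this cancels the contribution of every $p$-subgroup that moves a component.
No congruence is involved, so the components no longer need a common auxiliary prime.

Following \cite{PS20}, a \emph{$p$-outer} of a component $L$ is a member $E$ of $\A_p(N_G(L))$ with $E\cap LC_G(L)=1$.
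The concrete eliminations are as follows.

\begin{corollary}\label{cor:elim}
Let $L$ be a simple component of $G$ of order divisible by $p$, and let $N$ be the product of its conjugates.
Assume that $C_G(N)$ satisfies (L-QC). Then so does $G$, in each of the following cases:
\begin{enumerate}
\item $L$ has no $p$-outers in $G$;
\item $p$ is odd, and $L$ is not of the form $L_n^\eps(q)$ with $p\mid(n,q-\eps)$ and $q$ a $p$-th power;
\item $p=2$, and $L$ is alternating or sporadic.
\end{enumerate}
\end{corollary}

\noindent
They come from our general elimination theorem, which is the Lefschetz counterpart of \cite[Thm~1.6]{PS20}.

\begin{theorem}\label{thm:elim}
Let $L$ be a simple component of $G$ of order divisible by $p$, with $G$-orbit $L_1,\dots,L_t$.
Set $N:=L_1\cdots L_t$ and $H:=\bigcap_iN_G(L_i)$. Suppose that some $g\in L$ satisfies:
\begin{enumerate}
\item $\St_L(g)\neq0$; and
\item $\St_{C_L(E)}(g)=0$ for each $p$-outer $E\leq H$ of $L$ that centralizes $g$.
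\end{enumerate}
If $C_G(N)$ satisfies (L-QC), then so does $G$.
\end{theorem}

Theorems~\ref{thm:false} and~\ref{thm:elim} are independent of the classification of finite simple groups,
while Theorem~\ref{thm:odd} and Corollary~\ref{cor:elim} use it.
We leave (L-QC) undecided in three situations: $p$ odd with $O_{p'}(G)\neq1$;
$p=3$ with the excluded components; and $p=2$ with $O_{2'}(G)=1$.

\section{Notation and preliminaries}

Groups are finite unless called algebraic, and simple groups are nonabelian.
We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false.
The number $\St_G(g)$ is the sum of $(-1)^{|\sigma|}$ over all chains $\sigma$ of $\A_p(G)^g$, the empty chain included.
Thus $\St_G=1$ for a $p'$-group $G$.
For $E$ elementary abelian of order $p^m$, put $\mu(E):=(-1)^mp^{m(m-1)/2}$.
This is the M\"obius number of the subgroup lattice of $E$, so
\begin{equation}\label{eq:mu}
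\sum_{A\leq E}\mu(A)=[E=1].
\end{equation}
Sums involving $\mu$ always run over elementary abelian $p$-subgroups, including the trivial one.

We use the following known facts.
\begin{enumerate}
\item[(S1)] $\St_{X\times Y}(x,y)=\St_X(x)\St_Y(y)$.
\item[(S2)] $\St_X(x)=0$ if $O_p(X)\neq1$, or if $p$ divides the order of $x$.
\item[(S3)] If $p$ divides $|X|$, then $\sum_{x\in X}\St_X(x)=0$.
\item[(S4)] Let $\ell$ be a prime, $y$ the $\ell'$-part of $x\in X$, and $Q$ an $\ell$-subgroup of $C_X(y)$.
If $\gen yQ$ normalizes no member of $\A_p(X)$, then $\St_X(x)\equiv1\pmod\ell$.
\item[(S5)] If $L$ is simple, then $\St_L\neq0$.
\item[(S6)] Let $L$ be simple of Lie type in characteristic $r$.
If $r=p$, then $\St_L$ is nonzero on every $p'$-element.
If $r\neq p$, then a Sylow $r$-subgroup $U$ of $L$ normalizes no member of $\A_p(L)$.
\end{enumerate}
Here (S1) and (S2) are the equivariant forms of results in \cite{Qui78}; see \cite{TW91,Web87}.
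Fact (S3) is Webb's theorem that the orbit space has Euler characteristic $1$ \cite{Web87}.
Fact (S4) is Robinson's argument: the $\ell$-groups $Q$ and $\gen{xy^{-1}}$ both act on the chains of $\A_p(X)^y$.
By \cite{AK90}, every simple group has a subgroup $\gen y\times Q$ as in (S4), which gives (S5).
In (S6) with $r=p$, $\St_L$ is up to sign the Steinberg character \cite[Thm~3.1]{Qui78}.
If $r\neq p$ and $U$ normalizes $E\in\A_p(L)$, then Tits' lemma places the solvable group $EU$ in a proper parabolic subgroup $P$.
Then $[E,O_r(P)]\leq E\cap O_r(P)=1$, contrary to $C_P(O_r(P))\leq O_r(P)$; see \cite[Sec.~2.6]{GLS98}.

The next lemma is a numerical form of the inflation technique of \cite{SW94,Seg96}.

\begin{lemma}\label{lem:normal}
If $x\in M\trianglelefteq G$, then
\[ \St_G(x)=\sum_{E\leq C_G(x),\ E\cap M=1}\mu(E)\,\St_{C_M(E)}(x). \]
\end{lemma}

\begin{proof}
Sort the chains of $\A_p(G)^x$ by their largest member $E$ with $E\cap M=1$, taking $E=1$ if there is none.
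As $[E,x]\leq E\cap M=1$, every subgroup of $E$ is fixed by $x$. So the part of the chain up to $E$ contributes $\mu(E)$.
The rest is an arbitrary chain of $x$-invariant members $B>E$ with $B\cap M\neq1$.
The maps $B\mapsto B\cap M$ and $A\mapsto AE$ show that these $B$ form a poset homotopy equivalent to $\A_p(C_M(E))^x$.
\end{proof}

Let $y\in Y\trianglelefteq X$, and let $A\leq X/Y$ be an elementary abelian $p$-group. We set
\[ F(A;y):=\sum_E\St_{C_Y(E)}(y), \]
where $E$ runs over the subgroups of $C_X(y)$ that map isomorphically onto $A$.
In particular $F(1;y)=\St_Y(y)$.

\begin{lemma}\label{lem:product}
Let $Y_i\trianglelefteq X_i$ for $1\leq i\leq t$, with associated functions $F_i$.
Suppose $Y:=\prod Y_i\leq G\leq\prod X_i$, and let $\pi_i:G/Y\to X_i/Y_i$ be the projections.
Then for $y=(y_i)\in Y$,
\[ \St_G(y)=\sum_{A\leq G/Y}\mu(A)\prod_iF_i(\pi_i(A);y_i). \]
\end{lemma}

\begin{proof}
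Apply Lemma~\ref{lem:normal} with $M=Y$.
The subgroups $E$ with image $A$ correspond to tuples of homomorphisms $s_i:A\to C_{X_i}(y_i)$ lifting the $\pi_i$.
We have $C_Y(E)=\prod C_{Y_i}(s_i(A))$, so (S1) applies.
If $s_i(A)\cap Y_i\neq1$, this intersection is central in $C_{Y_i}(s_i(A))$, and the term vanishes by (S2).
The other $s_i$ correspond bijectively to the subgroups in the sum defining $F_i(\pi_i(A);y_i)$.
\end{proof}

\section{Passing to the kernel on components: the elimination theorem}

The following identity takes the place of the Mayer--Vietoris argument.

\begin{proposition}\label{prop:kernel}
Let $N=L_1\times\dots\times L_t$ be normal in $G$, with each $L_i$ simple of order divisible by $p$.
Set $H:=\bigcap_iN_G(L_i)$, and let $\CC_i\subseteq L_i$ be subsets such that $\CC_i^a=\CC_j$ whenever $a\in G$ and $L_i^a=L_j$.
Fix a primitive $p$-th root of unity $\zeta$, and for $x=(x_i)\in N$ put
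$\theta(x):=\zeta^{|\{i\,:\,x_i\in\CC_i\}|}$. Then for every $c\in C_G(N)$,
\[ \sum_{x\in N}\theta(x)\St_G(xc)=(\zeta-1)^t\sum_{x\in\CC_1\times\dots\times\CC_t}\St_H(xc). \]
\end{proposition}

\begin{proof}
Put $C:=C_G(N)$, and expand the left side by Lemma~\ref{lem:normal} with $M=N\times C$.
Fix $E$ centralizing $c$, with $E\cap M=1$.
For an orbit $O$ of $E$ on the indices, let $D_O$ be the centralizer of $E$ in $\prod_{i\in O}L_i$.
Then $C_M(E)=C_C(E)\times\prod_OD_O$. By (S1), the total contribution of $E$ is
\[ \mu(E)\,\St_{C_C(E)}(c)\prod_O\Bigl(\sum_{x\in D_O}\theta(x)\St_{D_O}(x)\Bigr). \]
Each $|D_O|$ is divisible by $p$, because $E$ is a $p$-group acting on a group of order divisible by $p$.
So (S3) applies to $D_O$.

Suppose $|O|>1$. The coordinates $x_i$ $(i\in O)$ of an element $x\in D_O$ are conjugate under $E$.
So either all or none of them lie in their sets $\CC_i$.
Since $p$ divides $|O|$, the function $\theta$ is constant on $D_O$, and the factor for $O$ is zero.
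(In the factor for $O$, we count only the coordinates in $O$ when evaluating $\theta$.)

Hence only the subgroups $E\leq H$ contribute.
For $O=\{i\}$, subtracting the zero sum in (S3) turns the factor into
$(\zeta-1)\sum_{x\in\CC_i\cap D_O}\St_{D_O}(x)$.
Summing over $E$ now gives the right side, by Lemma~\ref{lem:normal} for $M\trianglelefteq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elim}]
Assume $O_p(G)=1$. The normal subgroup $C:=C_G(N)$ then has $O_p(C)=1$, so $\St_C(c)\neq0$ for some $c\in C$.
Take $\CC_i:=g^G\cap L_i$.
As $H\trianglelefteq G$, each element of $\CC_i$ satisfies (1) and (2) for $L_i$.

Let $x\in\prod\CC_i$, and expand $\St_H(xc)$ by Lemma~\ref{lem:normal} with $M=N\times C$.
A nontrivial $E$ in that sum fails to centralize some $L_i$. Write $E=C_E(L_i)\times E_1$, so that $E_1\neq1$.
If a nontrivial element of $E_1$ acts as conjugation by an element of $L_i$,
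then the latter has order $p$ and is central in $C_{L_i}(E)$. Otherwise $E_1$ is a $p$-outer of $L_i$.
So $\St_{C_{L_i}(E)}(x_i)=0$, by (S2) or by (2).
Only the term $E=1$ survives, and
\[ \St_H(xc)=\St_L(g)^t\,\St_C(c). \]
This is nonzero and independent of $x$. Proposition~\ref{prop:kernel} gives $\St_G\neq0$.
\end{proof}

Corollary~\ref{cor:elim}(1) follows at once, using (S5). For the other parts we use a condition on $L$ alone.

\begin{definition}
An element $g$ of a simple group $L$ is \emph{detecting} if $\St_L(g)\neq0$
and no element of order $p$ in $\Aut(L)-L$ centralizes $g$.
\end{definition}

\noindent
A detecting element satisfies (1) and (2) of Theorem~\ref{thm:elim}, whatever the group $G$.

\section{Elimination of components (for odd primes)}

In this section $p$ is odd, and we prove Corollary~\ref{cor:elim}(2).
We begin with conditions under which normalizing a $p$-subgroup forces centralizing it.

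\begin{lemma}\label{lem:cent}
Let $V$ have dimension $m$ over an algebraically closed field of characteristic $r\neq p$.
Let a $p'$-element $x$ normalize an elementary abelian $p$-group $E$. Then $x$ centralizes $E$ in each of the following cases:
\begin{enumerate}
\item[(a)] $E\gen x\leq\PGL(V)$, and $x$ has prime order $\ell>m+1$;
\item[(b)] $E\gen x\leq\GL(V)$, $V$ is self-dual for $E$, and $x$ has odd prime order $\ell>m/2$;
\item[(c)] $E\gen x\leq\PGL(V)$, and $x$ is unipotent of Jordan type $(m-k,1^k)$,
where $k\in\{1,2\}$, $m-k\geq2$ and $r\nmid m-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. By Maschke's theorem we may take $E$ to be a nontrivial irreducible $\gen x$-module.
In case (b), $x$ has an orbit of length $\ell$ on the weights of $E$.
The inverse weights form a different orbit, since $\ell$ and $p$ are odd. So $2\ell\leq m$, a contradiction.

In cases (a) and (c), let $\tilde E$ be the preimage of $E$ in $\GL(V)$.
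Commutation in $\tilde E$ defines an $x$-invariant alternating form on $E$, which is zero or nondegenerate.

If it is zero, then $\tilde E$ is diagonalizable, and $x$ has a nontrivial orbit on its weight spaces.
This is impossible in (a).
In (c), the sum of the spaces in that orbit is a direct summand of $V$ induced from a proper subgroup of $\gen x$.
Its Jordan blocks therefore have sizes divisible by $r$, which is also impossible.

So the form is nondegenerate. Then $|E|=a^2$ with $a\geq3$, and $V=W\otimes W'$,
where $\dim W=a$ and $\tilde E$ spans $\End(W)\otimes1$.
In (a), $\ell$ divides $a^2-1$, so $\ell\leq a+1\leq m+1$, a contradiction.
In (c), put $b:=\dim W'$. By the Skolem--Noether theorem, $x=x_1\otimes x_2$ with both factors unipotent.
Hence $(x-1)^{a+b-1}=0$, so $ab-k\leq a+b-1$, and this forces $b\leq2$.
Now $x$ permutes the summands of $\End(V)=\bigoplus_{e\in E}\tilde e\,(1\otimes\End W')$, and fixes only the one with $e=1$.
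So its Jordan blocks on $\End(V)$ of size prime to $r$ have total size at most $b^2\leq4$.
But $V\otimes V^*$ has blocks of sizes $m-k$, $m-k$ and $1$, of total size at least $5$.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $p$ be odd, and let $L$ be simple of order divisible by $p$.
Then $L$ has a detecting element, except possibly when $L=L_n^\eps(q)$ with $p\mid(n,q-\eps)$ and $q$ a $p$-th power.
\end{proposition}

\begin{proof}
By (S5) we may assume that $p$ divides $|\Out(L)|$. So $L$ is of Lie type over $\FF_q$, with $q=r^f$.
By \cite[2.5.12, 4.9.1]{GLS98}, an element of order $p$ in $\Aut(L)-L$ is of one of the following kinds:
\begin{itemize}
\item inner-diagonal, where $L=L_n^\eps(q)$ with $p\mid(n,q-\eps)$, or $L=E_6^\eps(q)$ with $p=3\mid q-\eps$;
\item a field automorphism, where $q=q_0^p$, and its centralizer in $L$ embeds in the adjoint group of the same type over $\FF_{q_0}$;
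\item a graph or graph-field automorphism, where $p=3$ and $L$ is $D_4(q)$ or ${}^3D_4(q)$.
\end{itemize}
We will repeatedly use this observation: if $g$ centralizes every member of $\A_p(L)^g$, then $\St_L(g)=\St_{C_L(g)}(1)$.
That number is nonzero when $C_L(g)$ has $p$-rank at most $1$ and $O_p(C_L(g))=1$.

\smallskip
\emph{Case 1: $p=3$, and $L$ is ${}^3D_4(q)$ or $D_4(q)$.}
The primes $\ell$ below exist by Zsigmondy's theorem.
When $r=3$, the condition $\St_L(g)\neq0$ will hold by (S6).

In ${}^3D_4(q)$, take $g$ of prime order $\ell$, where $q$ has order $12$ modulo $\ell$.
The centralizers of graph automorphisms of order $3$ have order dividing $|G_2(q)|$ \cite[4.7.3, 4.9.2]{GLS98}, so they do not contain $g$.
Also $|C_L(g)|=q^4-q^2+1$ is prime to $3$.
For $r\neq3$, Lemma~\ref{lem:cent}(a) with $m=8$ gives $\St_L(g)=1$.

In $D_4(q)$, choose $\ell$ so that $r$ has order $4f$ modulo $\ell$.
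Take $g$ of order $\ell$ in one factor of $\Omega_4^-(q)\times\Omega_4^-(q)$.
No field automorphism of order $3$ centralizes $g$, since $\ell\nmid|D_4(q^{1/3})|$.
The centralizer of $g$ in the algebraic group has root system $\{\pm e_3\pm e_4\}$.
Triality moves the Weyl group orbit of this subsystem, so no graph or graph-field automorphism of order $3$ centralizes $g$.
For $r\neq3$, Lemma~\ref{lem:cent}(b) applies after lifting to $\Omega_8^+(q)$.
As $3\nmid q^2+1$, the $3$-subgroups of $C_L(g)$ are those of the other factor $\Omega_4^-(q)\cong L_2(q^2)$.
This is simple of $3$-rank $1$, so $\St_L(g)\neq0$.

\smallskip
From now on we exclude Case 1.

\emph{Case 2: $q$ is not a $p$-th power.}
Then only inner-diagonal automorphisms occur, and $r\neq p$.
Let $g$ be regular unipotent. Its centralizer in $\Inndiag(L)$ is an $r$-group,
and $\St_L(g)\equiv1\pmod r$ by (S4) and (S6).

\smallskip
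\emph{Case 3: $q=q_0^p$, and $p\nmid|\Inndiag(L):L|$.}
Then only field automorphisms occur.
Put $\eps=1$ unless $L$ is unitary or ${}^2E_6(q)$, in which case $\eps=-1$.
Let $\ell_e$ be a prime modulo which $\eps q_0$ has order $pe$.
Then $\eps q$ has order $e$ modulo $\ell_e$, and $\ell_e\equiv1$ modulo both $2$ and $pe$.

The table offers two choices of $e$, each for an element $g$ of order $\ell_e$.
In the classical groups, $g$ is taken with the smallest possible support on the natural module.
Up to a power of $2$, $|C_L(g)|$ divides the entry following $e$; here $\Phi_e$ is the cyclotomic polynomial evaluated at $\eps q$.
For the classical groups these entries are read off from the eigenvalues of $g$.
For the others they come from the centralizers of Sylow tori; see \cite[Ch.~25]{MT11}.
The last column gives an $m$ with $L\leq\PGL_m(\overline\FF_r)$.
\[
\begin{array}{l|cl|cl|c}
L&e&\text{first choice}&e&\text{second choice}&m\\ \hline
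L_n^\eps&n&(q^n-\eps^n)/(q-\eps)&n-1&q^{n-1}-\eps^{n-1}&n\\
B_n,C_n\ (n\geq2)&2n&q^n+1&2n-2&(q^{n-1}+1)|\SL_2(q)|&2n+1\\
{}^2D_n&2n&q^n+1&2n-2&(q^{n-1}+1)(q-1)&2n\\
D_n,\ n\text{ odd}&2n-2&(q^{n-1}+1)(q+1)&n&q^n-1&2n\\
D_n,\ n\text{ even}&2n-2&(q^{n-1}+1)(q+1)&n-1&(q^{n-1}-1)(q-1)&2n\\
{}^2B_2&4&\Phi_4&1&\Phi_1&4\\
{}^2G_2&6&\Phi_6&1&\Phi_1&7\\
G_2&6&\Phi_6&3&\Phi_3&7\\
{}^3D_4,{}^2F_4,F_4&12&\Phi_{12}&6&|L|/\Phi_{12}&26\\
E_6^\eps&9&\Phi_9&12&\Phi_3\Phi_{12}&27\\
E_7&18&\Phi_2\Phi_{18}&9&\Phi_1\Phi_9&56\\
E_8&30&\Phi_{30}&15&\Phi_{15}&248
\end{array}
\]
(The entry $|L|/\Phi_{12}$ holds because every element of prime order dividing $\Phi_{12}$ has centralizer of order dividing $\Phi_{12}$.)

Make the first choice if $p$ does not divide its entry, and the second otherwise.
By Zsigmondy's theorem $\ell_e$ exists: the only possible exception is $q=8$, $p=3$, $\eps=1$, $e=2$, and our rule never selects it.
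In each row, the order $pe$ of $\eps q_0$ shows that $\ell_e$ does not divide the order of the group over $\FF_{q_0}$.
So no field automorphism of order $p$ centralizes $g$. If $r=p$, we are done by (S6).

Let $r\neq p$. The congruences for $\ell_e$ give $\ell_e>m+1$ in all rows but the last.
Here we use that the second choice requires $p\geq7$ for ${}^2G_2$ and $p\geq13$ in the $F_4$ row, and for $E_7$ that $55$ is not prime.
For $E_8$ they give $\ell_e\geq151$, and the adjoint module is self-dual.
So Lemma~\ref{lem:cent}(a) or (b) gives $\St_L(g)=\St_{C_L(g)}(1)$.

Outside the row $B_n,C_n$, an odd prime dividing both entries divides $|\Inndiag(L):L|$. So there $C_L(g)$ is a $p'$-group.
In that row, $p\mid q^n+1$ implies $p\nmid q^{n-1}+1$.
So for the second choice, the $p$-subgroups of $C_L(g)$ are those of a quasisimple group of type $A_1(q)$, of $p$-rank at most $1$.
In all cases $\St_L(g)\neq0$.

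\smallskip
\emph{Case 4: $L=E_6^\eps(q)$, with $p=3\mid q-\eps$ and $q=q_0^3$.}
Define $\ell:=\ell_6$ as in Case 3, so that $\ell\equiv1\pmod{18}$.
There is a subsystem subgroup of type $A_2^{-\eps}(q)A_2(q^2)$ \cite[Table~5.1]{LSS92}; take $h$ of order $\ell$ in its first factor.
On the natural module of that factor, $h$ has three distinct eigenvalues, none equal to $1$.
So the centralizer of $h$ in the adjoint algebraic group is a Levi subgroup of type $T_2A_2A_2$.
Hence its centralizer in $\Inndiag(L)$ has a central subgroup $Z$ of order $q^2-\eps q+1$ with quotient $\PGL_3(q^2)$.
Here $|Z|$ is prime to $3$, and $C_L(h)/Z\cong L_3(q^2)$.

Let $u$ be regular unipotent in $C_L(h)$, and put $g:=hu$.
The centralizer of $g$ in $\Inndiag(L)$ is an $r$-group modulo $Z$, so it is a $3'$-group.
No field automorphism of order $3$ centralizes $g$, since $\ell\nmid|E_6^\eps(q_0)|$.
Finally, $L$ has $3$-rank at most $6$ \cite[4.10.3]{GLS98}, and $\ell\nmid|\GL_6(3)|$.
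So each member of $\A_3(L)^h$ lies in $C_L(h)$.
By (S6) for $L_3(q^2)$, none of them is normalized by a Sylow $r$-subgroup of $C_L(h)$.
Thus $\St_L(g)\equiv1\pmod r$ by (S4).
\end{proof}

Together with Theorem~\ref{thm:elim}, this proves Corollary~\ref{cor:elim}(2).

\section{The remaining linear and unitary components}

We now complete the proof of Theorem~\ref{thm:odd}.
For the remaining components the $p$-outers do contribute, and we show that their contributions cannot cancel.

Let $p$ be odd and $L=L_n^\eps(q)$ in characteristic $r$, where $p\mid(n,q-\eps)$, $q=q_0^p$ and $(n,r)\neq(3,2)$.
Note that $p\mid q_0-\eps$, and that $q/q_0\geq4$.
Put $k:=1$ if $r\nmid n-1$, and $k:=2$ otherwise; in the latter case $n\geq5$.
Let $\varphi$ be the standard field automorphism of order $p$.
Choose a unipotent element $u\in C_L(\varphi)$ of Jordan type $(n-k,1^k)$, so that Lemma~\ref{lem:cent}(c) applies to $u$.

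The centralizer of $u$ in the algebraic group $\PGL_n$ is connected, with Levi factor $\GL_k$.
Its unipotent radical has dimension $n+k-1$, and is filtered by the natural module of $\GL_k$, its dual, and trivial modules.
So the centralizer of $u$ in $\PGL_n^\eps(q)$ has the form
\[ K(q)=R\rtimes\GL_k^\eps(q),\qquad |R|=q^{n+k-1}. \]
If a $p$-subgroup $A\leq\GL_k^\eps(q)$ has fixed space of codimension $d$, then $|R:C_R(A)|=q^{2d}$.
The determinant of $\GL_k^\eps(q)$ maps $K(q)$ onto a cyclic group $T$ of order $q-\eps$, and $K(q)$ covers $\PGL_n^\eps(q)/L$.
Hence the elements of this Jordan type form a single $L$-class, which is invariant under $\Aut(L)$.

Let $X:=C_{\Aut(L)}(u)$, and let $Y=Y(q):=O^p(K(q))$, the preimage of $O_{p'}(T)$.
The elements of order $p$ in $X/Y$ lie in $K(q)\gen\varphi/Y=O_p(T)\rtimes\gen\varphi$.
Here $\varphi$ centralizes a subgroup of index $p$ in $O_p(T)$.
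As $p$ is odd, these elements generate
\[ D=\gen z\times\gen\varphi\cong C_p\times C_p, \]
where $z\in T$ has order $p$. The $p$ subgroups $\gen{z^j\varphi}$ are conjugate under $O_p(T)$.

\begin{lemma}\label{lem:weights}
There are nonzero integers $\alpha_1,\dots,\alpha_4$, all of the same sign, such that for $A\leq D$ the function $F$ of the pair $Y\trianglelefteq X$ satisfies
\[ F(A;1)=\alpha_1+\alpha_2[z\in A]+\alpha_3[A\nleq\gen z]+\alpha_4[A=D]. \]
\end{lemma}

\begin{proof}
Put $a(q):=\St_{Y(q)}(1)$ and $c(q):=-\St_{K(q)}(1)$.
Then $F(1;1)=a(q)$, and Lemma~\ref{lem:normal} gives $F(\gen z;1)=a(q)+c(q)$.

By the Lang--Steinberg theorem, the elements of order $p$ in $K(q)\varphi$ form one $K(q)$-class.
They are evenly distributed among the cosets $Yz^j\varphi$, so each coset contains $I:=|K(q):K(q_0)|/p$ of them.
Also $C_Y(\varphi)=Y(q_0)$.
A lift of $D$ is determined by its element in $Y\varphi$ together with a lift of $\gen z$ centralizing that element. Therefore
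\[ F(\gen{z^j\varphi};1)=Ia(q_0),\qquad F(D;1)=I\bigl(a(q_0)+c(q_0)\bigr). \]
So the stated formula holds with
\[ \alpha_1=a(q),\quad\alpha_2=c(q),\quad\alpha_3=Ia(q_0)-a(q),\quad\alpha_4=Ic(q_0)-c(q). \]

If $k=1$, then $a(q)=1$, $c(q)=q^2-1$ and $I\geq(q/q_0)^3$. So all four numbers are positive.

Let $k=2$. Every noncentral member of $\A_p(\GL_2^\eps(q))$ lies in exactly one of the $\nu:=q(q+\eps)/2$ maximal tori of order $(q-\eps)^2$.
Such a torus has one elementary abelian subgroup of order $p^2$, and $p$ noncentral subgroups of order $p$.
Exactly two of the latter fix a nonzero vector, and exactly one has determinant $1$.
Lemma~\ref{lem:normal} with $M=R$ gives
\begin{align*}
-a(q)&=\nu q^4-1,\\
-c(q)&=1-q^4-\nu\bigl(2q^2+(p-2)q^4\bigr)+\nu pq^4=(q^2-1)(q^4+\eps q^3-q^2-1).
\end{align*}
The same formulas hold for $q_0$. Both expressions lie between $q^6/8$ and $2q^6$ for every $q\geq2$.
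On the other hand,
\[ I\geq(q/q_0)^{n+1}\,|\SL_2(q):\SL_2(q_0)|\geq(q/q_0)^9>16(q/q_0)^6. \]
So all four numbers are negative.
\end{proof}

\begin{lemma}\label{lem:rota}
Let $B$ be elementary abelian of order $p^m$, and let $S$ be a finite family of linear forms on $B$.
Let $\rho(S)$ be the sum of $\mu(A)$ over those $A\leq B$ on which no member of $S$ vanishes identically.
Then $(-1)^m\rho(S)\geq0$. The inequality is strict if the members of $S$ are nonzero and span $B^*$.
\end{lemma}

\begin{proof}
By inclusion--exclusion and \eqref{eq:mu}, $\rho(S)=\sum_J(-1)^{|J|}$, summed over the subfamilies $J$ that span $B^*$.
This is zero if $S$ does not span, or if $S$ contains the zero form.
Otherwise it is the M\"obius number of the geometric lattice of subspaces spanned by subfamilies of $S$.
By Rota's theorem \cite{Rot64}, the M\"obius number of a geometric lattice of rank $m$ is nonzero with sign $(-1)^m$.
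\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We use induction on $|G|$, the case $G=1$ being clear.
The components $L_1,\dots,L_t$ of $G$ are simple of order divisible by $p$, and their product has trivial centralizer.
The hypotheses pass to normal subgroups.
So by Corollary~\ref{cor:elim}(2), we may assume that every $L_i$ is as in this section;
the case $(n,r)=(3,2)$ is exactly the one excluded in the statement.

Define $u_i,X_i,Y_i,D_i$ for $L_i$ as above.
Put $N:=\prod L_i$, $u:=(u_i)$ and $H:=\bigcap N_G(L_i)\leq\prod\Aut(L_i)$.
The classes $\CC_i:=u_i^{L_i}$ are permuted by $G$, and their product is the $N$-class of $u$.
By Proposition~\ref{prop:kernel}, it suffices to prove $\St_H(u)\neq0$.

Let $E\in\A_p(H)^u$. Then $[E,u]\leq N$, and $u_i$ centralizes the projection of $[E,u]$ on $L_i$ by Lemma~\ref{lem:cent}(c).
Coprime action gives $[E,u]=[E,u,u]=1$. Hence $\St_H(u)=\St_{C_H(u)}(1)$.

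Now $Y:=\prod Y_i\leq C_H(u)\leq\prod X_i$.
The elementary abelian $p$-subgroups of $C_H(u)/Y$ are exactly the subgroups of $B:=(C_H(u)/Y)\cap\prod D_i$.
By Lemma~\ref{lem:product},
\[ \St_H(u)=\sum_{A\leq B}\mu(A)\prod_iF_i(\pi_i(A);1). \]
The condition attached to $\alpha_j$ in Lemma~\ref{lem:weights} says that no member of a certain family $S_j\subseteq D^*$ vanishes on $A$.
Namely, $S_1$ is empty; $S_2$ has one form for each kernel $\gen{z^l\varphi}$; $S_3$ is a single form with kernel $\gen z$; and $S_4=S_2\cup S_3$.
Expanding the product, we get
\[ \St_H(u)=\sum_{(j_1,\dots,j_t)}\Bigl(\prod_i\alpha_{i,j_i}\Bigr)\,
   \rho\Bigl(\coprod_iS_{i,j_i}\circ\pi_i|_B\Bigr). \]
By Lemmas~\ref{lem:weights} and~\ref{lem:rota}, all nonzero terms have the same sign.
Choose $j_i=1,2,3,4$ according as $\pi_i(B)$ is trivial, is $\gen{z_i}$, is another subgroup of order $p$, or is $D_i$.
The resulting forms are nonzero and span $B^*$, so this term is nonzero. Hence $\St_H(u)\neq0$.
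\end{proof}

\section{Alternating and sporadic components (for the prime 2)}

Here $p=2$. We prove Corollary~\ref{cor:elim}(3) by finding an element $g$ for Theorem~\ref{thm:elim}.

First let $L$ be alternating of degree $n\neq6$.
Take $g$ of cycle type $(n)$ if $n$ is odd, $(n-3,3)$ if $n$ is a power of $2$, and $(n-1,1)$ otherwise.
Its centralizer in the symmetric group has odd order.
Suppose that $g$ normalizes $E\in\A_2(L)$.
If $E$ preserves each orbit of $g$, then within such an orbit the $E$-orbits have a common length, which is odd. This forces $E=1$.
So some $E$-orbit meets two cycles of $g$. As their lengths are coprime, this orbit is $g$-invariant.
Thus $E$ is transitive, hence regular, and $n$ is a power of $2$.
But then the $3$-cycle $g^{n-3}$ fixes $|C_E(g^{n-3})|=n-3$ points, and this is not a power of $2$.
So $\St_L(g)=1$, and $g$ is detecting.

For $n=6$, take $g$ of order $3$. Since $L\cong L_2(9)$, we have $\St_L(g)\neq0$ by (S4) and (S6).
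The $2$-outers have order $2$, with centralizer in $L$ either dihedral of order $10$ or symmetric of degree $4$ (see \cite[Sec.~8]{PS20}).
Only the latter can contain $g$, and then (S2) gives condition (2).

Now let $L$ be sporadic; we use the data in \cite{Atlas} and \cite[Secs~5.3, 5.6]{GLS98}.
By (S5) we may assume $|\Out(L)|=2$. Choose $g$ of the following order:
\[
\begin{array}{c|c|c|c|c|c|c|c}
M_{12},M_{22},HS&Suz,Fi_{22}&He&J_3,HN&Fi_{24}'&O'N&J_2&McL\\ \hline
11&13&17&19&29&31&5&9
\end{array}
\]
In the first six columns, $\gen g$ is self-centralizing in $\Aut(L)$, and the order of $2$ modulo $|g|$ exceeds the $2$-rank of $L$.
So $\St_L(g)=1$, and $g$ is detecting.
In $J_2$ and $McL$, the outer involutions have centralizers $\PGL_2(7)$ and $M_{11}$, which have no element of order $|g|$.
A Sylow $5$-subgroup of $J_2$, or a Sylow $3$-subgroup of $McL$, lies in no $2$-local subgroup.
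So $g$ is detecting by (S4). This completes the proof of Corollary~\ref{cor:elim}.

\section{Counterexamples to the Lefschetz and Euler versions}

All the examples for Theorem~\ref{thm:false} come from one construction.
Let $Y_i\trianglelefteq X_i$ for $1\leq i\leq t$, where $t\geq2$ and $X_i/Y_i=\ZZ/p$.
Their \emph{sum-zero product} is the subgroup $G$ of $\prod X_i$ consisting of the tuples whose images in $\ZZ/p$ add up to $0$.
It projects onto each $X_i$. So $O_p(G)=1$ if all $O_p(X_i)=1$, and likewise for $O_{p'}$.
We say that a pair $(X,Y)$ with $X/Y=\ZZ/p$ has \emph{weight $w$ at $y\in Y$} if $F(X/Y;y)=w\St_Y(y)$.

\begin{lemma}\label{lem:sumzero}
Suppose that $(X_i,Y_i)$ has weight $w_i\neq1$ at $y_i$ for each $i$, and that
\begin{equation}\label{eq:balance}
1+\sum_i\frac{w_i}{1-w_i}=0 .
\end{equation}
Then the sum-zero product $G$ has $\St_G(y_1,\dots,y_t)=0$.
\end{lemma}

\begin{proof}
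Put $B:=G/\prod Y_i$. By Lemma~\ref{lem:product}, the value in question is $\prod\St_{Y_i}(y_i)$ times
\[ \sum_{A\leq B}\mu(A)\prod_i\bigl(w_i+(1-w_i)[\pi_i(A)=1]\bigr)
 =\sum_J\prod_{i\in J}(1-w_i)\prod_{i\notin J}w_i\sum_{A\leq B_J}\mu(A). \]
Here $J$ runs over the subsets of $\{1,\dots,t\}$, and $B_J:=\bigcap_{i\in J}\ker\pi_i$.
Now $B_J=1$ exactly when $|J|\geq t-1$.
By \eqref{eq:mu}, the sum is therefore $\prod(1-w_i)$ times the left side of \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}(1)]
Let $p=2$. Let $Y(q)$ be either $\AGL_1(q)$ with $q$ odd, or $\PGL_2(q)$ with $q$ a power of $3$.
In both cases the nontrivial unipotent elements form one class,
and the nontrivial linear characters $\psi$ of the unipotent subgroup $U\cong\FF_q$ are all conjugate.
So $\Gamma_q:=\Ind_U^{Y(q)}\psi$ is independent of $\psi$.
It spans the class functions that vanish off the unipotent elements and are orthogonal to the trivial character.

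We claim that $\St_{Y(q)}$ is such a function. Orthogonality is (S3), and (S2) covers the elements of even order.
A nontrivial semisimple element $y$ of odd order has cyclic centralizer of even order, so it centralizes exactly one involution.
It normalizes no four-group: $\AGL_1(q)$ has none, and in $\PGL_2(q)$ the order of $y$ is prime to $6$.
(This is where characteristic $3$ is needed.)
As the $2$-rank is at most $2$, the poset $\A_2(Y(q))^y$ is a point, and the claim follows.

Thus $\St_{Y(q)}=\kappa(q)\Gamma_q$ for some number $\kappa(q)$.
The group $\AGL_1(q)$ has $q$ involutions and $\Gamma_q(1)=q-1$, so there $\kappa(q)=-1$.
For any odd $q$, the group $\PGL_2(q)$ has $q^2$ involutions and $q(q^2-1)/6$ four-groups. Hence
\begin{equation}\label{eq:pgl}
\St_{\PGL_2(q)}(1)=1-q^2+\tfrac13q(q^2-1)=\tfrac13(q^2-1)(q-3).
\end{equation}
As $\Gamma_q(1)=q^2-1$, in this case $\kappa(q)=(q-3)/3$.

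Now let $q=q_0^2$ and $X=Y(q)\gen\varphi$, with $\varphi$ the field involution.
By the Lang--Steinberg theorem, the involutions in $X-Y(q)$ are conjugate to $\varphi$, whose centralizer in $Y(q)$ is $Y(q_0)$.
A nontrivial character of $\FF_{q_0}$ induces to a sum of $q_0$ nontrivial characters of $\FF_q$. Therefore
\[ F(X/Y(q);\,\cdot\,)=\Ind_{Y(q_0)}^{Y(q)}\St_{Y(q_0)}=q_0\,\kappa(q_0)\,\Gamma_q . \]
So $(X,Y(q))$ has the \emph{same} weight $q_0\kappa(q_0)/\kappa(q)$ at every element.
This weight is $9\cdot2/26=9/13$ for $\PGL_2(81)$, and $13$ for $\AGL_1(169)$.

Let $G$ be the sum-zero product of one pair of the first kind and three of the second. Then $O_2(G)=1$, and \eqref{eq:balance} reads
\[ 1+\frac94-3\cdot\frac{13}{12}=0 . \]
So $\St_G$ vanishes on $\PGL_2(81)\times\AGL_1(169)^3$.
All other elements of $G$ have even order, and (S2) gives $\St_G=0$.
\end{proof}

In this example, the centralizer of the component $L_2(81)$ satisfies (L-QC), by (S4) applied to its normal subgroup of order $13^6$.
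So some condition on $L$ is necessary in Theorem~\ref{thm:elim}.

\begin{proof}[Proof of Theorem~\ref{thm:false}(2)]
All weights are now taken at the identity.
Suppose we have a first pair of weight $w$ with $0<w<1$, and write $w/(1-w)=s/s'$ with $s,s'$ positive integers.
Suppose we have a second pair of weight $m/m'$, where $m>m'>0$ are integers and $m\equiv1\pmod s$.
Take $s'(m-1)/s$ copies of the first pair and $m-m'$ copies of the second.
Then \eqref{eq:balance} reads $1+(m-1)-m=0$, so the sum-zero product has $\tilde\chi(\A_p(G))=0$.
It remains to find suitable pairs.

Write $\xi(W):=\St_W(1)/|W|$. Let $S$ be a group with $0<|\xi(S)|\leq1/4$, and put $\xi:=\xi(S)$.
Let $W:=S\wr E$ be the regular wreath product, with $E$ elementary abelian of order $p^k$.
The lifts of a subgroup $A\leq E$ are conjugate under the base group, where they have centralizer $S^{|E:A|}$.
So Lemma~\ref{lem:normal} gives
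\[ \xi(W)=p^{-k}\sum_{A\leq E}\mu(A)\,\xi^{|E:A|}. \]
The sum of $|\mu(A)|$ over the subgroups of index $p^j$ is at most $|\mu(E)|\prod_{i=1}^jp/(p^i-1)\leq2|\mu(E)|$.
So the terms with $A<E$ have total absolute value at most $2|\mu(E)|\xi^2/(1-|\xi|)\leq\frac23|\mu(E)\xi|$.
Since $|\mu(E)|p^{-k}\to\infty$, we get $\xi(W)>1$ for all large $k$ of the appropriate parity.
In $W\wr C_p$ the base group has $|W|^{p-1}$ complements, each with centralizer $W$ in the base group.
So $(W\wr C_p,W^p)$ has weight $\xi(W)^{1-p}\in(0,1)$, and can serve as a first pair.

\emph{An abelian normal $p$-complement.}
Take $S$ cyclic of prime order at least $5$ and different from $p$, so that $\xi=1/|S|$.
By Dirichlet's theorem, choose a prime $m\equiv1\pmod{ps}$.
The Frobenius group of order $mp$, with its kernel, has weight $m$ and serves as the second pair.
The resulting $G$ has $O_p(G)=1$ and an abelian normal $p$-complement.

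\emph{Trivial $O_{p'}(G)$, for $p$ odd.}
Take $S=L_2(p^2)$, so that $\xi=-2/(p^4-1)$.
Choose a prime $q_0\equiv1\pmod{6ps}$, and put $q:=q_0^p$.
For the second pair, extend $\PGL_2(q)$ by a field automorphism of order $p$.
The poset $\A_p(\PGL_2(q))$ consists of $q(q+1)/2$ points, so $\xi(\PGL_2(q))=-(q+2)/(2q(q+1))$; the same holds for $q_0$.
By the Lang--Steinberg theorem the weight is $\xi(\PGL_2(q_0))/\xi(\PGL_2(q))=m/m'$, where
\[ m=q\cdot\frac{q+1}2\cdot\frac{q_0+2}3,\qquad m'=q_0\cdot\frac{q_0+1}2\cdot\frac{q+2}3 . \]
Here $m>m'$ and $m\equiv1\pmod s$, as required. The resulting $G$ has $O_p(G)=O_{p'}(G)=1$.

\emph{Trivial $O_{p'}(G)$, for $p=2$.}
For the first pair, extend $\PGL_2(25)$ by its field involution.
By \eqref{eq:pgl} its weight is $\xi(\PGL_2(5))/\xi(\PGL_2(25))=5/11$, so $s=5$.
For the second pair, take $L_3(2)\wr C_2$ with its base group.
As $\St_{L_3(2)}(1)=8$, its weight is $168/8=21\equiv1\pmod5$.
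Again $O_2(G)=O_{2'}(G)=1$.
\end{proof}

\end{document}
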